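\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Asymptotically sharp connectivity of cubical polytopes]{An asymptotically sharp connectivity theorem for cubical polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bui, Pineda-Villavicencio and Ugon proved that the connectivity of a cubical $d$-polytope equals its minimum degree $\delta$ whenever $\delta\le 2d-2$. They observed that this can fail for $\delta>2^{d-1}$, and suspected that the true threshold is linear in $d$. We show that the threshold is at least $2^{d}/3$ for every $d\ge4$, and that it equals $(1-o(1))2^{d-1}$ as $d\to\infty$. Below these bounds, every minimum separator is the neighbourhood of a vertex.
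\end{abstract}

\maketitle

\section{Introduction}

A polytope is {\it cubical} if each of its facets is combinatorially a cube. We write $G(P)$ for the graph of a polytope $P$ and $V(P)$ for its vertex set, and graph-theoretical terms applied to $P$ refer to $G(P)$. A {\it separator} is a set $X$ of vertices for which $G(P)-X$ is disconnected. The {\it neighbourhood} $N(v)$ of a vertex $v$ is the set of vertices adjacent to $v$. For background we refer to \cite{Zie95} and \cite[Ch.~4]{Pin24}.

The connectivity of a polytope is at most its minimum degree, and by the following theorem it is at least its dimension.

\begin{theorem}[Balinski \cite{Bal61}]\label{thm:Balinski}
Every $d$-polytope is $d$-connected.
\end{theorem}

For $d\ge4$, a cubical $d$-polytope can have arbitrarily large minimum degree \cite{JosZie00}. Bui, Pineda-Villavicencio and Ugon \cite{BPU} showed that, in cubical polytopes, a large minimum degree forces more connectivity than Balinski's theorem provides. Their Connectivity Theorem states that minimum degree $\delta$ implies $\min\{\delta,2d-2\}$-connectivity. It also states that, for $d\ge 4$, a minimum separator with at most $2d-3$ vertices is a neighbourhood and leaves exactly two components.

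For $d\ge4$ they defined two thresholds. The number $f(d)$ is the largest integer such that all cubical $d$-polytopes of minimum degree $\delta\le f(d)$ are $\delta$-connected. The number $g(d)$ is the largest integer such that, in all cubical $d$-polytopes, each minimum separator with at most $g(d)$ vertices is a neighbourhood. They obtained
\begin{equation}\label{eq:old}
2d-3\le g(d)<f(d)\le 2^{d-1},
\end{equation}
where the upper bound comes from gluing two copies of a neighbourly cubical polytope along a facet. They asked for the values of $f$ and $g$ or for better bounds, and suspected that both grow linearly \cite[Sec.~1]{BPU}. We know of no later improvement of \eqref{eq:old}.

We prove that it is the upper bound in \eqref{eq:old} that is asymptotically correct. Let $C$ be a sufficiently large absolute constant, and let
\[
h(d):=\left\lceil\max\left\{\frac{2^{d}}{3},\ \Bigl(1-\frac{C\log d}{\sqrt d}\Bigr)2^{d-1}\right\}\right\rceil .
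\]

\begin{theorem*}
Let $d\ge4$ and let $P$ be a cubical $d$-polytope of minimum degree $\delta$. Then $P$ is $\min\{\delta,h(d)\}$-connected.

Moreover, if $X$ is a minimum separator with $|X|<h(d)$, then $X$ is the neighbourhood of a vertex, and exactly one component of $G(P)-X$ has more than one vertex. If in addition $|X|\le 2d-2$, then $G(P)-X$ has exactly two components.
\end{theorem*}

\begin{corollary*}
For $d\ge 4$ we have $h(d)-1\le g(d)<f(d)\le2^{d-1}$. In particular, both $f(d)$ and $g(d)$ equal $(1-o(1))2^{d-1}$.
\end{corollary*}

\begin{remark}
For $d=4,5,6,7,8$ the number $\lceil 2^d/3\rceil$ is $6,11,22,43,86$, whereas $2d-2$ is $6,8,10,12,14$. The theorem thus recovers the result of \cite{BPU} for $d=4$ and strengthens it for every $d\ge5$.
\end{remark}

The proof uses the fact that the graph of a cubical polytope contains, around each vertex, the Hasse diagram of the boundary complex of a simplicial polytope. Our main tool is a lower bound for separators of such diagrams (Theorem~\ref{thm:hasse}). It has the following consequence (Corollary~\ref{cor:paths}).

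\begin{corollary*}
In the Hasse diagram of the boundary complex of a simplicial $m$-polytope, with the empty face included, there are $2^m-1$ disjoint paths from the faces of any facet to the faces of any other facet.
\end{corollary*}

The tool combines several known ideas. Certifying connectivity by linear algebra is in the spirit of Linial, Lov\'asz and Wigderson \cite{LLW88}. Our operator is modelled on the matrices that Lov\'asz \cite{Lov01} and Izmestiev \cite{Izm10} attach to the graph of a polytope; see also Shenfeld and van Handel \cite{SvH19}. We analyse it with the localisation method of Garland \cite{Gar73}, and find that an element of its kernel is determined by its values on one facet. A principle of the same kind, for bipartite rigidity, underlies Folkerts' recent proof of the cubical lower bound theorem \cite[Prop.~3.2]{Fol26}; we do not use that result.

We do not determine $f(d)$ and $g(d)$ exactly. Nor do we know whether a separator as in the theorem can leave more than two components when $|X|>2d-2$.

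\begin{problem}\label{prob:exact}
Is it true that $f(d)=2^{d-1}$ and $g(d)=2^{d-1}-1$ for every $d\ge4$?
\end{problem}

\section{Preliminary results}\label{sec:prelim}

A {\it separation} of a graph is a partition $(A,X,B)$ of its vertex set, possibly with empty parts, such that no edge joins $A$ to $B$. For a set $\sigma$ we abbreviate $\sigma\cup\{r\}$ to $\sigma+r$ and $\sigma\setminus\{r\}$ to $\sigma-r$. Symmetric difference is denoted by $\sd$.

We need two facts about the $n$-cube $Q_n$. The second is a standard consequence of Harper's vertex-isoperimetric theorem.

\begin{proposition}[{\cite[Prop.~1]{Ram04}}]\label{prop:Ramras}
A separator of $Q_n$ with $n$ vertices is the neighbourhood of a vertex.
\end{proposition}

\begin{proposition}[{\cite{Har66}; see also \cite{CEK13}}]\label{prop:Harper}
There is an absolute constant $c>0$ such that, for every $Y\subseteq V(Q_n)$, at least $c\min\{|Y|,2^n-|Y|\}/\sqrt n$ vertices outside $Y$ have a neighbour in $Y$.
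\end{proposition}

In the rest of this section and in Section~\ref{sec:hasse}, $L$ is the boundary complex of a simplicial $m$-polytope with $m\ge2$. We regard $L$ as a family of subsets of its vertex set $W$, including the empty set; its facets have $m$ elements. For $\sigma\in L$ let
\[
\lk\sigma:=\{r\in W\setminus\sigma:\sigma+r\in L\}.
\]
Fix a realisation with vertices $x_r\in\R^m$, $r\in W$, and with the origin in its interior. The vectors $x_r$ of any facet then form a basis of $\R^m$. Since the polytope is simplicial, after a small perturbation we may assume that {\it any $m+1$ of the points $x_r$ are affinely independent}.

For $t\in\R^W$ near the all-ones vector $\one$, consider the simple polytope
\[
S(t):=\{y\in\R^m:\langle x_r,y\rangle\le t_r\text{ for all }r\in W\}.
\]
We recall some standard facts about its volume; see, for instance, \cite{Tim99}. The volume is a homogeneous polynomial $\Phi(t)$ of degree $m$. Write $\partial_r:=\partial/\partial t_r$, and for $\sigma\subseteq W$ let
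\[
\Phi_\sigma:=\Bigl(\prod_{r\in\sigma}\partial_r\Bigr)\Phi,\qquad w(\sigma):=\Phi_\sigma(\one).
\]
If $\sigma\notin L$ then $\Phi_\sigma=0$. If $\sigma\in L$ then $\Phi_\sigma(t)$ is a positive constant times the $(m-|\sigma|)$-dimensional volume of the face $S_\sigma(t)$ on which the inequalities indexed by $\sigma$ are tight; in particular, $w(\sigma)>0$. Euler's identity for homogeneous polynomials and the translation invariance of volume give
\begin{equation}\label{eq:volume}
\sum_{r\in W}\partial_r\Phi_\sigma(\one)=(m-|\sigma|)\,w(\sigma),
\qquad
\sum_{r\in W}\partial_r\Phi_\sigma(\one)\,x_r=0 .
\end{equation}

The next result is a form of Minkowski's second inequality together with its case of equality.

\begin{theorem}[{\cite[Thm.~2.4 and Appendix]{Izm10}}]\label{thm:Hessian}
Let an $n$-polytope in $\R^n$, $n\ge2$, be given by inequalities $\langle a_r,y\rangle\le t_r$, one for each facet. The Hessian of its volume with respect to $t$ has exactly one positive eigenvalue, counted with multiplicity. Its kernel consists of the vectors $(\langle a_r,y\rangle)_r$ with $y\in\R^n$.
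\end{theorem}

\begin{lemma}\label{lem:local}
Let $\pi\in L$ with $|\pi|\le m-2$, and let $\gamma\in\R^{\lk\pi}$ satisfy $\sum_{r}w(\pi+r)\gamma_r=0$. Then
\[
\sum_{r,s\in\lk\pi}\partial_r\partial_s\Phi_\pi(\one)\,\gamma_r\gamma_s\le0 .
\]
If equality holds, there is $y\in\R^m$ with $\langle x_s,y\rangle=0$ for $s\in\pi$ and $\langle x_r,y\rangle=\gamma_r$ for $r\in\lk\pi$.
\end{lemma}

\begin{proof}
Vary only the $t_r$ with $r\in\lk\pi$. The face $S_\pi(t)$ has dimension $n:=m-|\pi|\ge2$, its facets are indexed by $\lk\pi$, and it stays in a fixed translate of the space $\{y:\langle x_s,y\rangle=0\text{ for }s\in\pi\}$. Choose an origin in this translate, and let $t'\in\R^{\lk\pi}$ be the resulting vector of right-hand sides for $S_\pi(\one)$.

Let $T$ be the matrix of the quadratic form in the statement. By Euler's identity, $(Tt')_r=(n-1)w(\pi+r)$ and $\langle t',Tt'\rangle>0$. Thus $\gamma$ lies in the $T$-orthogonal complement of $t'$. By Theorem~\ref{thm:Hessian}, $T$ is negative semidefinite on this complement, which gives the inequality. In the case of equality, $\gamma$ is $T$-orthogonal to the whole complement as well as to $t'$. Hence $T\gamma=0$, and Theorem~\ref{thm:Hessian} provides $y$.
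\end{proof}

\section{Connectivity of Hasse diagrams}\label{sec:hasse}

Let $H(L)$ be the graph with vertex set $L$ in which $\sigma$ is adjacent to $\sigma+r$ for each $r\in\lk\sigma$. We bound the separators of $H(L)$ by means of a self-adjoint operator on this graph.

For $0\le k\le m$, let $\C^k$ be the space of alternating real functions on the ordered $k$-element faces of $L$, so that $\C^0=\R$. Let $\C:=\C^0\oplus\dots\oplus\C^m$. We fix an ordering of each face, which identifies $\C$ with $\R^L$, and we write $(r,\sigma)$ for the ordered face in which $r$ precedes $\sigma$. Equip $\C$ with the inner product
\[
\langle \xi,\eta\rangle:=\sum_{\sigma\in L}(m-|\sigma|)!\,w(\sigma)\,\xi(\sigma)\eta(\sigma).
\]
Let $D$ be the coboundary operator, given by $(D\xi)(\emptyset)=0$ and
\[
(D\xi)(r_0,\dots,r_k)=\sum_{j=0}^k(-1)^j\xi(r_0,\dots,\widehat{r_j},\dots,r_k).
\]
Its adjoint $D^*$ satisfies $(D^*\xi)(\sigma)=0$ for $|\sigma|=m$, and
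\begin{equation}\label{eq:adjoint}
(D^*\xi)(\sigma)=\frac{1}{(m-|\sigma|)\,w(\sigma)}\sum_{r\in\lk\sigma}w(\sigma+r)\,\xi(r,\sigma)\qquad\text{for }|\sigma|<m.
\end{equation}
Both $D$ and $D^*$ square to zero. Define
\[
M:=D+D^*-\mathrm{id},\qquad K:=\ker M .
\]
The operator $M$ is self-adjoint, and $(M\xi)(\sigma)$ depends only on the values of $\xi$ at $\sigma$ and at the neighbours of $\sigma$ in $H(L)$.

We first exhibit many elements of $K$. Let $\omega=(\omega_0,\dots,\omega_{m-1})$, where $\omega_k$ is an alternating $k$-linear form on $\R^m$, and put $\omega_m:=0$. Define $\eta_\omega,\xi_\omega\in\C$ by
\[
\eta_\omega(s_1,\dots,s_k):=\omega_k(x_{s_1},\dots,x_{s_k}),\qquad \xi_\omega:=\eta_\omega+D\eta_\omega .
\]

\begin{lemma}\label{lem:kernel}
For every $\omega$, the function $\xi_\omega$ belongs to $K$.
\end{lemma}

\begin{proof}
It suffices to prove that $D^*\eta_\omega=0$ and $D^*D\eta_\omega=\eta_\omega$. Both equations hold on facets, so let $\sigma=(s_1,\dots,s_k)$ with $k<m$. For $r\in\lk\sigma$,
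\begin{align}
\eta_\omega(r,\sigma)&=\omega_{k+1}(x_r,x_{s_1},\dots,x_{s_k}),\label{eq:eta}\\
(D\eta_\omega)(r,\sigma)&=\eta_\omega(\sigma)-\sum_{j=1}^k\omega_k(x_{s_1},\dots,x_{s_{j-1}},x_r,x_{s_{j+1}},\dots,x_{s_k}).\label{eq:Deta}
\end{align}
The two right-hand sides make sense for every $r\in W$, and they vanish for $r\in\sigma$. Also, $\partial_r\Phi_\sigma=0$ for $r\notin\sigma\cup\lk\sigma$. When we substitute either of them into \eqref{eq:adjoint}, we may therefore sum over all $r\in W$ with weights $\partial_r\Phi_\sigma(\one)$. By \eqref{eq:volume}, the terms that are linear in $x_r$ sum to zero, while the term $\eta_\omega(\sigma)$ sums to $(m-k)w(\sigma)\eta_\omega(\sigma)$. Both equations follow.
\end{proof}

\begin{lemma}\label{lem:continuation}
If $\xi\in K$ vanishes on all the subsets of some facet of $L$, then $\xi=0$.
\end{lemma}

\begin{proof}
Let $\eta:=D^*\xi$, so that $\xi=\eta+D\xi$ and $D^*\eta=0$. Applying $D$ gives $D\xi=D\eta$, and hence $\xi=\eta+D\eta$. Applying $D^*$ now gives $\eta=D^*D\eta$. The components $\eta_k\in\C^k$ of $\eta$ therefore satisfy
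\[
D^*\eta_k=0,\qquad D^*D\eta_k=\eta_k .
\]
From $\xi=\eta+D\eta$ and induction on $k$, every $\eta_k$ vanishes on the subsets of the given facet. In particular $\eta_0=0$, and $\eta_m=0$ by the definition of $\eta$. Fix $1\le k\le m-1$ and write $\psi:=\eta_k$. We must show that $\psi=0$.

The equation $\langle D\psi,D\psi\rangle=\langle\psi,\psi\rangle$ reads
\begin{equation}\label{eq:energy}
\sum_{|\tau|=k+1}w(\tau)\,(D\psi)(\tau)^2-(m-k)\sum_{|\sigma|=k}w(\sigma)\,\psi(\sigma)^2=0,
\end{equation}
where the sums are over faces of $L$. Expanding the square, we have
\[
(D\psi)(\tau)^2=\sum_{r\in\tau}\psi(\tau-r)^2-\sum_{\substack{r,s\in\tau\\ r\ne s}}\psi(r,\tau-r-s)\,\psi(s,\tau-r-s),
\]
the last sum being over ordered pairs. Substitute this into \eqref{eq:energy}. By \eqref{eq:volume}, the coefficient of $\psi(\sigma)^2$ becomes
\[
\sum_{r\in\lk\sigma}w(\sigma+r)-(m-k)w(\sigma)=-\sum_{r\in\sigma}\partial_r\Phi_\sigma(\one)=-\sum_{r\in\sigma}\partial_r^2\Phi_{\sigma-r}(\one).
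\]
Consequently \eqref{eq:energy} is equivalent to
\[
\sum_{|\pi|=k-1}\ \sum_{r,s\in\lk\pi}\partial_r\partial_s\Phi_\pi(\one)\,\psi(r,\pi)\,\psi(s,\pi)=0 .
\]
Since $D^*\psi=0$, Lemma~\ref{lem:local} applies to each inner sum with $\gamma_r=\psi(r,\pi)$. The inner sums are thus nonpositive, and so all of them vanish. Hence each $(k-1)$-element face $\pi$ has a vector $y_\pi$ with $\langle x_s,y_\pi\rangle=0$ for $s\in\pi$ and $\langle x_r,y_\pi\rangle=\psi(r,\pi)$ for $r\in\lk\pi$.

Suppose that $\psi$ vanishes on the subsets of a facet $\varphi$. For $\pi\subseteq\varphi$, the vector $y_\pi$ is orthogonal to the basis $\{x_s:s\in\varphi\}$. So $y_\pi=0$, and $\psi(r,\pi)=0$ for all $r\in\lk\pi$. It follows that $\psi$ vanishes on the subsets of every facet that shares $m-1$ elements with $\varphi$. Since any two facets are joined by a sequence of such steps, $\psi=0$.
\end{proof}

\begin{theorem}\label{thm:hasse}
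Let $(A,X,B)$ be a separation of $H(L)$, and suppose that some facet of $L$ has no subset in $B$.
\begin{enumerate}[(i)]
\item Every facet of $L$ has at most $|X|$ proper subsets that are not in $A$.
\item Let $r\in W$, and let $\T$ be a family of sets $\tau\subseteq W-r$ with $\tau+r\in L\setminus A$. If the exterior products $\bigwedge_{s\in\tau}(x_s-x_r)$, $\tau\in\T$, are linearly independent in $\bigwedge\R^m$, then $|\T|\le|X|$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $Y\subseteq L$ and $\xi\in\C$, let $\xi|_Y$ agree with $\xi$ on $Y$ and vanish elsewhere, and let $K|_Y:=\{\xi|_Y:\xi\in K\}$. We first show that
\begin{equation}\label{eq:rank}
\dim K|_{X\cup B}\le|X| .
\end{equation}
Let $Z:=\{\xi|_B:\xi\in K,\ \xi|_X=0\}$, so that $\dim K|_{X\cup B}=\dim K|_X+\dim Z$. If $\xi\in K$ and $\xi|_X=0$, then $M(\xi|_B)=-M(\xi|_A)$. The left side is supported on $X\cup B$ and the right side on $A\cup X$, so both are supported on $X$. As $M$ is self-adjoint, $M(\xi|_B)$ is orthogonal to $K$, and hence to $K|_X$. Therefore $\dim M(Z)\le|X|-\dim K|_X$. On the other hand, the elements of $Z$ vanish on all the subsets of a facet, so $M$ is injective on $Z$ by Lemma~\ref{lem:continuation}. This proves \eqref{eq:rank}.

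By \eqref{eq:rank} and Lemma~\ref{lem:kernel}, it remains to show in each case that the values of $\xi_\omega$ on the faces in question can be prescribed arbitrarily.

(i). The vectors $x_s$ of a facet form a basis, so a suitable $\omega_k$ gives $\eta_\omega$ any desired values on the $k$-element subsets of the facet. On these subsets $D\eta_\omega$ depends only on $\omega_{k-1}$. We can thus choose $\omega_0,\dots,\omega_{m-1}$ in turn.

(ii). For $\tau=(s_1,\dots,s_k)$, equations \eqref{eq:eta} and \eqref{eq:Deta} give
\[
\xi_\omega(r,\tau)=\omega'_k(x_{s_1}-x_r,\dots,x_{s_k}-x_r),\quad\text{where }\omega'_k:=\omega_k+\omega_{k+1}(x_r,\cdot,\dots,\cdot).
\]
The forms $\omega'_0,\dots,\omega'_{m-1}$ are arbitrary, since we can solve for $\omega_{m-1},\dots,\omega_0$ in turn. Every $\tau\in\T$ has at most $m-1$ elements, so the assertion follows from the assumed independence.
\end{proof}

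\begin{corollary}\label{cor:paths}
For any facets $\varphi$ and $\varphi'$ of $L$, there are $2^m-1$ disjoint paths in $H(L)$ from the subsets of $\varphi$ to the subsets of $\varphi'$.
\end{corollary}

\begin{proof}
Let $X$ meet every such path. Let $A$ be the union of the components of $H(L)-X$ that contain a subset of $\varphi$, and let $B:=L\setminus(A\cup X)$. Then $\varphi$ has no subset in $B$ and $\varphi'$ has none in $A$. So $|X|\ge2^m-1$ by Theorem~\ref{thm:hasse}(i), and Menger's theorem applies.
\end{proof}

\section{Cubical polytopes}\label{sec:cubical}

Throughout this section $P$ is a cubical $d$-polytope with $d\ge4$, and $m:=d-1$. Two facets are {\it adjacent} if they meet in a ridge, that is, in a $(d-2)$-face.

Let $v$ be a vertex of $P$. A proper face containing $v$ is determined by the set $\sigma$ of neighbours of $v$ in it. These sets form a simplicial complex $L_v$ on $N(v)$. It is the boundary complex of the vertex figure at $v$, which is a simplicial $m$-polytope. For $\sigma\in L_v$, let $v[\sigma]$ be the vertex opposite $v$ in the corresponding face. That face is the smallest one containing $v$ and $v[\sigma]$, so the map $\sigma\mapsto v[\sigma]$ is injective. It embeds $H(L_v)$ in $G(P)$ as a subgraph, and it sends the subsets of a facet of $L_v$ to the vertices of the corresponding facet of $P$. In particular, a separation $(A,X,B)$ of $G(P)$ induces a separation of $H(L_v)$ whose middle part has at most $|X|$ elements.

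Given a separation $(A,X,B)$ of $G(P)$, we say that a facet is {\it $A$-free} if it has no vertex in $A$, {\it $B$-free} if it has no vertex in $B$, and {\it mixed} if it is neither. Our first lemma adapts Balinski's use of an affine function that vanishes on a separator.

\begin{lemma}\label{lem:mixed}
Let $(A,X,B)$ be a separation of $G(P)$ and let $v$ be a vertex of degree at least $|X|$. If every facet containing $v$ is mixed, then $X=N(v)$.
\end{lemma}

\begin{proof}
Let $n:=|N(v)|$, and identify each vertex $v[\sigma]$ with the characteristic vector of $\sigma$ in $\R^{N(v)}$. Each facet containing $v$ becomes the unit cube of an $m$-dimensional coordinate subspace. Let $X_v$ be the set of vertices of $X$ in these facets, and let $Z$ be the space of affine functions on $\R^{N(v)}$ that vanish on $X_v$. Then
\begin{equation}\label{eq:affine}
\dim Z\ge n+1-|X_v|\ge n+1-|X|\ge1 .
\end{equation}

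Suppose that $\ell\in Z$ is not identically zero on a facet $F$ containing $v$. The vertices of $F$ with $\ell>0$ avoid $X$ and, if there are any, induce a connected subgraph. The same holds for those with $\ell<0$. Each vertex of $F$ with $\ell=0$ has a neighbour in $F$ with $\ell\ne0$, because a vertex and its neighbours affinely span the cube. Hence both $A$ and $B$ contain a vertex of $F$ with $\ell\neq0$. It follows that $\ell$ takes both signs on $F$, with the vertices of one sign in $A$ and those of the other sign in $B$.

In particular, $\ell$ does not vanish identically on any ridge contained in $F$, and so it does not vanish identically on any adjacent facet containing $v$. Since $L_v$ is connected through adjacent facets, the conclusion of the previous paragraph holds for every nonzero $\ell\in Z$ and every facet $F$ containing $v$.

Fix such a facet $F$. Then $Z\setminus\{0\}$ is the disjoint union of two open sets, exchanged by $\ell\mapsto-\ell$: the functions that are positive somewhere on $A\cap V(F)$, and those that are negative somewhere on $A\cap V(F)$. So $Z\setminus\{0\}$ is disconnected, and $\dim Z=1$. Equality therefore holds throughout \eqref{eq:affine}, which means that $X=X_v$ consists of $n$ affinely independent points.

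Let $F'$ be a facet containing $v$ and adjacent to $F$. The cubes $F$ and $F'$ span a space of dimension $m+1$. Since $X$ is affinely independent and lies in the zero set of a nonzero $\ell\in Z$, it has at most $m+1$ points in $F\cup F'$ and at most $m$ in each of $F$ and $F'$. As these facets are mixed, each has exactly $m$ by Theorem~\ref{thm:Balinski}. Thus the ridge $F\cap F'$ contains at least $m-1\ge2$ vertices of $X$.

By Proposition~\ref{prop:Ramras}, $X\cap V(F)$ is the neighbourhood in $F$ of a vertex $z$. A ridge in $F$ that misses $z$ contains only one neighbour of $z$. Hence $z$ lies in every ridge in $F$ that contains $v$, and so $z=v$. As $F$ was arbitrary, $X=N(v)$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $(A,X,B)$ be a separation of $G(P)$. A facet that shares a vertex with a $B$-free facet has at least $2^m-1-|X|$ vertices in $A$. The same holds with $A$ and $B$ exchanged.
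\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:hasse}(i) to $L_v$, where $v$ is the shared vertex.
\end{proof}

Call a separation $(A,X,B)$ of $G(P)$ {\it anchored} if $A$ is nonempty, every vertex of $A$ lies in a $B$-free facet, and some facet is $A$-free.

\begin{proposition}\label{prop:anchored}
Every anchored separation $(A,X,B)$ of $G(P)$ has $|X|\ge h(d)$.
\end{proposition}

\begin{proof}
Some facet meets $A$ and some facet does not. So there are adjacent facets $F$ and $F'$ such that $F$ meets $A$ and $F'$ is $A$-free. Let $R:=F\cap F'$, let $R^{o}$ be the ridge opposite $R$ in $F$, and let $\alpha:=|A\cap V(F)|$. These $\alpha$ vertices all lie in $R^o$. Pick a vertex $q$ of $R$; if $\alpha<2^{m-1}$, pick it so that the vertex opposite $q$ in $F$ is not in $A$.

For the rest of the proof we identify each $\sigma\in L_q$ with the vertex $q[\sigma]$. Let $\rho$, $\rho+a$ and $\rho+b$ be the faces of $L_q$ that correspond to $R$, $F$ and $F'$, so that $|\rho|=m-1$. For each $i\in\rho$, the link of $\rho-i$ in $L_q$ is a cycle in which the neighbours of $i$ are $a$ and $b$. Deleting $i$ from this cycle leaves a path
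\[
\Gamma_i=a_0a_1\dots a_n,\qquad a_0=a,\quad a_n=b,
\]
whose vertices are outside $\rho$. Its length and its inner vertices depend on $i$.

\begin{claim}\label{cl:third}
$|X|\ge2^d/3$.
\end{claim}

\begin{proof}
Let $\sigma\subseteq\rho$ be one of the $\alpha$ sets with $\sigma+a\in A$. The vertex $\sigma$ is in $F'$ and has a neighbour in $A$, so $\sigma\in X$. If $\sigma\ne\rho$, choose $i\in\rho\setminus\sigma$ and follow $\Gamma_i$ to get the path
\[
\sigma+a_0,\quad\sigma+a_0+a_1,\quad\sigma+a_1,\quad\dots,\quad\sigma+a_{n-1}+a_n,\quad\sigma+a_n
\]
in $G(P)$. It starts in $A$ and ends in $F'$, and only its first vertex is in $F$. It therefore contains a vertex of $X$ outside $F$. This vertex intersects $\rho$ in $\sigma$, so different sets $\sigma$ give different vertices.

If $\alpha=2^{m-1}$, we get $|X|\ge2\alpha-1=2^m-1\ge 2^d/3$. Otherwise $\rho+a\notin A$ by the choice of $q$, and so
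\[
|X|\ge2\alpha+|X\cap V(R^o)| .
\]
If $\alpha=2^{m-1}-1$, the remaining vertex of $R^o$ is in $X$, and again $|X|\ge2^m-1$. If $\alpha\le2^{m-1}-2$, then $|X\cap V(R^o)|\ge2$ because $R^o$ is $2$-connected. Lemma~\ref{lem:count} applies to $F$ and gives $|X|\ge2^m-1-\alpha$. Hence
\[
3|X|\ge(2\alpha+2)+2(2^m-1-\alpha)=2^d.\qedhere
\]
\end{proof}

It remains to prove that $|X|\ge(1-C\log d/\sqrt d)\,2^m$. We may assume that
\[
|X|=2^m-1-\eps2^m\qquad\text{with }0<\eps<1 .
\]
The separation is anchored and $q$ lies in the $A$-free facet $F'$. So Lemma~\ref{lem:count} yields the following.
\begin{equation}\label{eq:balanced}
\parbox{0.8\textwidth}{A facet that meets $A$ has at least $\eps2^m$ vertices in $A$, and a facet that contains $q$ has at least $\eps2^m$ vertices in $B$.}\tag{$*$}
\end{equation}

Let $J$ be the set of all $i\in\rho$ such that some $\sigma\in A\cap V(F)$ omits $i$. Every element of $A\cap V(F)$ contains $(\rho\setminus J)+a$. Thus $\eps2^m\le\alpha\le2^{|J|}$, which gives
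\begin{equation}\label{eq:J}
|J|\ge m-\log_2(1/\eps).
\end{equation}

Let $i\in J$, and consider along $\Gamma_i$ the facets $(\rho-i)+a_{j-1}+a_j$ of $L_q$, for $j=1,\dots,n$. The first of them has a subset in $A$. Take the last one that has a subset in $A$, and write it as
\[
\varphi_i=(\rho-i)+u_i+z_i,\qquad\text{where }u_i:=a_{j-1}\text{ and }z_i:=a_j .
\]
The set $\varphi_i-u_i$ is contained in the next facet of the sequence or, if $j=n$, in $\rho+b$. Therefore
\begin{equation}\label{eq:free}
\text{no subset of $\varphi_i-u_i$ is in $A$.}
\end{equation}
Say that $i$ is of the {\it first kind} if $\sigma+u_i\in A$ for at least $\eps2^m/3$ sets $\sigma\subseteq\rho-i$, and of the {\it second kind} otherwise. Let $\lambda_i:=\{u_i\}$ in the former case and $\lambda_i:=\{u_i,z_i\}$ in the latter. In both cases, by \eqref{eq:balanced} and \eqref{eq:free},
\begin{equation}\label{eq:many}
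\sigma\cup\lambda_i\in A\quad\text{for at least $\eps2^m/3$ sets $\sigma\subseteq\rho-i$.}
\end{equation}
We call the pair $(u_i,\lambda_i)$ the {\it label} of $i$. We bound $|J|$ from above by showing that there are few labels and that few indices share a label.

\begin{claim}\label{cl:labels}
There are at most $4\sqrt m/(c\eps)+9/\eps^2$ distinct labels, where $c$ is the constant of Proposition~\ref{prop:Harper}.
\end{claim}

\begin{proof}
For $i\in J$, the subsets of $\varphi_i$ that contain $u_i$ are the vertices of an $(m-1)$-cube $R_i$. By \eqref{eq:balanced} and \eqref{eq:free}, at least $\eps2^m$ of them are in $A$. If $\tau\subseteq\varphi_i$ is in $B$, then $\tau\cup\{u_i\}$ is a vertex of $R_i$ that is not in $A$. So, by \eqref{eq:balanced}, at least $\eps2^{m-1}$ vertices of $R_i$ are not in $A$. Proposition~\ref{prop:Harper} now gives
\[
|X\cap V(R_i)|\ge c\eps2^{m-1}/\sqrt m .
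\]
Each vertex of $R_i$ contains $u_i$ and has at most two elements outside $\rho$. A vertex of $X$ is therefore counted for at most two distinct values of $u_i$. Since $|X|<2^m$, the $u_i$ take at most $4\sqrt m/(c\eps)$ values. This bounds the number of labels of indices of the first kind.

Call $s\in N(q)\setminus\rho$ {\it heavy} if $X$ has at least $\eps2^m/3$ vertices of the form $\sigma+s$ with $\sigma\subseteq\rho$. There are at most $3/\eps$ heavy elements. Let $i$ be of the second kind. Fewer than $\eps2^m/3$ sets $\sigma\subseteq\rho-i$ have $\sigma+u_i\in A$, so more than $2\eps2^m/3$ have $\sigma+u_i+z_i\in A$. Hence at least $\eps2^m/3$ have both $\sigma+u_i+z_i\in A$ and $\sigma+u_i\notin A$. For these sets, $\sigma+u_i$ is in $X$, and so is $\sigma+z_i$ by \eqref{eq:free}. Thus $u_i$ and $z_i$ are heavy, and the indices of the second kind have at most $9/\eps^2$ labels.
\end{proof}

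Fix a label $(u,\lambda)$, and let $I\subseteq J$ be the set of indices with this label.

\begin{claim}\label{cl:exposed}
If $\sigma\subseteq\rho$ and $\sigma\cup\lambda\in A$, then $|I\setminus\sigma|\le\log_2(2/\eps)$.
\end{claim}

\begin{proof}
Let $p:=\sigma\cup\lambda$ and $I':=I\setminus\sigma$. We may assume that $|I'|\ge2$. The vertex $p$ lies in a $B$-free facet, so Theorem~\ref{thm:hasse} applies to $L_p$.

For $i\in I'$ we have $p\subseteq\varphi_i$, so $p$ is a vertex of the facet of $P$ formed by the subsets of $\varphi_i$. Its neighbours in that facet are the vertices $\bar s:=p\sd\{s\}$ with $s\in\varphi_i$. The map $s\mapsto\bar s$ is injective and does not depend on $i$, and since $|I'|\ge2$ it is defined for every $s\in\rho$. For $\theta\subseteq\varphi_i$, the set $\bar\theta:=\{\bar s:s\in\theta\}$ is a face of $L_p$, and $p[\bar\theta]=p\sd\theta$. Since $u\in p$, it follows from \eqref{eq:free} that
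\begin{equation}\label{eq:far}
p[\bar\theta]\notin A\quad\text{whenever $u\in\theta\subseteq\varphi_i$ and $i\in I'$.}
\end{equation}

Let $\Theta$ be the family of subsets of $\rho$ that do not contain $I'$. For each $\theta\in\Theta$ choose $i\in I'\setminus\theta$ and put $z(\theta):=z_i$; then $\theta+z(\theta)+u\subseteq\varphi_i$. Let
\[
\T:=\{\bar\theta:\theta\in\Theta\}\cup\{\overline{\theta+z(\theta)}:\theta\in\Theta\}.
\]
By \eqref{eq:far}, for every $\tau\in\T$ the set $\tau+\bar u$ is a face of $L_p$ with $p[\tau+\bar u]\notin A$.

We check the independence required by Theorem~\ref{thm:hasse}(ii) with $r=\bar u$. Realise $L_p$ as in Section~\ref{sec:prelim}, and write $e_s:=x_{\bar s}-x_{\bar u}$ and $e_\theta:=\bigwedge_{s\in\theta}e_s$. Any $m+1$ vertices of the realisation are affinely independent. Hence the $m-1$ vectors $e_s$, $s\in\rho$, form a basis of a hyperplane $U$ that contains none of the vectors $e_{z(\theta)}$. Fix $e\notin U$. The products $e_\theta$ are linearly independent elements of $\bigwedge U$. Modulo the subspace $\bigwedge U$, each product $e_\theta\wedge e_{z(\theta)}$ is a nonzero multiple of $e_\theta\wedge e$, and the products $e_\theta\wedge e$ are linearly independent. So the products indexed by $\T$ are linearly independent, and
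\[
|X|\ge|\T|=2|\Theta|=2^m-2^{m-|I'|}.
\]
Thus $\eps<2^{-|I'|}$, which proves the claim.
\end{proof}

\begin{claim}\label{cl:class}
$|I|\le\log_{4/3}(3/\eps^2)$.
\end{claim}

\begin{proof}
The average of $2^{-|I\setminus\sigma|}$ over the $2^{m-1}$ subsets $\sigma$ of $\rho$ is $(3/4)^{|I|}$. By \eqref{eq:many} and Claim~\ref{cl:exposed}, a proportion of at least $2\eps/3$ of these subsets satisfy $2^{-|I\setminus\sigma|}\ge\eps/2$. Hence $(3/4)^{|I|}\ge\eps^2/3$.
\end{proof}

Claims~\ref{cl:labels} and~\ref{cl:class}, together with \eqref{eq:J}, give
\[
m-\log_2\frac1\eps\le\Bigl(\frac{4\sqrt m}{c\eps}+\frac9{\eps^2}\Bigr)\log_{4/3}\frac3{\eps^2}.
\]
If $\eps\ge1/\sqrt m$, the left side is at least $m/2$ and the right side is at most $(4/c+9)(\sqrt m/\eps)\log_{4/3}(3m)$. Therefore
\[
\eps\le\Bigl(\frac8c+18\Bigr)\frac{\log_{4/3}(3m)}{\sqrt m},
\]
and this also holds if $\eps<1/\sqrt m$. Since $|X|=(1-\eps-2^{-m})2^m$, we obtain $|X|\ge(1-C\log d/\sqrt d)\,2^{d-1}$ for a suitable absolute constant $C$. With Claim~\ref{cl:third}, this shows that $|X|\ge h(d)$.
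\end{proof}

We can now prove the theorem stated in the introduction.

\begin{theorem}\label{thm:main}
Let $d\ge4$ and let $P$ be a cubical $d$-polytope of minimum degree $\delta$. Then $P$ is $\min\{\delta,h(d)\}$-connected.

Moreover, if $X$ is a minimum separator with $|X|<h(d)$, then $X$ is the neighbourhood of a vertex, and exactly one component of $G(P)-X$ has more than one vertex. If in addition $|X|\le 2d-2$, then $G(P)-X$ has exactly two components.
\end{theorem}

\begin{proof}
A neighbourhood has at least $\delta$ vertices, so the first assertion follows from the second. Let $X$ be a minimum separator with $|X|<h(d)$. Then $|X|\le\delta$, and so every isolated vertex $v$ of $G(P)-X$ has $N(v)=X$.

Call a component of $G(P)-X$ {\it large} if it has more than one vertex. For each isolated vertex $v$, fix a facet $F_v$ containing $v$. The vertices $v[\sigma]$ of $F_v$ with $|\sigma|\ge2$ avoid $X$ and induce a connected subgraph with at least four vertices. They therefore lie in a single large component $G_v$. In particular, whether or not there are isolated vertices, there is a large component $G'$.

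Suppose that there is a second large component. Let $A$ consist of the vertices of $G'$ and the isolated vertices $v$ with $G_v=G'$, and let $B$ consist of the other vertices of $G(P)-X$. Then $(A,X,B)$ is a separation with $A$ and $B$ nonempty. Every $v\in A\cup B$ lies in a facet that is not mixed. Indeed, if $v$ is isolated, then $F_v$ is such a facet; otherwise $N(v)\ne X$ and Lemma~\ref{lem:mixed} provides one. This facet is $B$-free if $v\in A$, and $A$-free if $v\in B$. So the separation is anchored, contrary to Proposition~\ref{prop:anchored}.

Hence $G'$ is the only large component. As $X$ is a separator, $G(P)-X$ has an isolated vertex $v$, and $X=N(v)$.

Finally, suppose that $|X|\le2d-2=2m$ and that $v'\ne v$ is also isolated. The complexes $L_v$ and $L_{v'}$ both have vertex set $X$. A vertex $s\in X$ has at least $m$ neighbours in each of them, among at most $2m-1$ other vertices. So they have a common edge $\{s,s'\}$. The smallest face of $P$ containing $s$ and $s'$ is then a square containing both $v$ and $v'$, and so $v'=v[\{s,s'\}]$. Since $m\ge3$, the edge $\{s,s'\}$ lies in a three-element face $\sigma$ of $L_v$. The vertex $v[\sigma]$ is a neighbour of $v'$ outside $X$, a contradiction.
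\end{proof}

Combining Theorem~\ref{thm:main} with the last two inequalities of \eqref{eq:old} gives the announced bounds.

\begin{corollary}
For every $d\ge4$ we have $h(d)-1\le g(d)<f(d)\le2^{d-1}$. Hence $f(d)\ge2^d/3$, and both $f(d)$ and $g(d)$ equal $\bigl(1-O(\log d/\sqrt d)\bigr)2^{d-1}$.
\end{corollary}

The proof of Theorem~\ref{thm:main} uses the value of $h(d)$ only through Proposition~\ref{prop:anchored}. To answer Problem~\ref{prob:exact} affirmatively, it would thus suffice to show that every anchored separation has $|X|\ge2^{d-1}$.

\begin{thebibliography}{99}

\bibitem{Bal61} M.~L. Balinski, \emph{On the graph structure of convex polyhedra in $n$-space}, Pacific J. Math. \textbf{11} (1961), 431--434.

\bibitem{BPU} H.~T. Bui, G.~Pineda-Villavicencio, and J.~Ugon, \emph{Connectivity of cubical polytopes}, J. Combin. Theory Ser. A \textbf{169} (2020), 105126; arXiv:1801.06747.

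\bibitem{CEK13} D.~Christofides, D.~Ellis, and P.~Keevash, \emph{An approximate isoperimetric inequality for $r$-sets}, Electron. J. Combin. \textbf{20} (2013), no.~4, P15.

\bibitem{Fol26} C.~Folkerts, \emph{The lower bound theorem for cubical polytopes}, arXiv:2612.40165.

\bibitem{Gar73} H.~Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. (2) \textbf{97} (1973), 375--423.

\bibitem{Har66} L.~H. Harper, \emph{Optimal numberings and isoperimetric problems on graphs}, J. Combin. Theory \textbf{1} (1966), 385--393.

\bibitem{Izm10} I.~Izmestiev, \emph{The Colin de Verdi\`ere number and graphs of polytopes}, Israel J. Math. \textbf{178} (2010), 427--444; arXiv:0704.0349.

\bibitem{JosZie00} M.~Joswig and G.~M. Ziegler, \emph{Neighborly cubical polytopes}, Discrete Comput. Geom. \textbf{24} (2000), 325--344.

\bibitem{LLW88} N.~Linial, L.~Lov\'asz, and A.~Wigderson, \emph{Rubber bands, convex embeddings and graph connectivity}, Combinatorica \textbf{8} (1988), 91--102.

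\bibitem{Lov01} L.~Lov\'asz, \emph{Steinitz representations of polyhedra and the Colin de Verdi\`ere number}, J. Combin. Theory Ser. B \textbf{82} (2001), 223--236.

\bibitem{Pin24} G.~Pineda-Villavicencio, \emph{Polytopes and graphs}, Cambridge University Press, Cambridge, 2024.

\bibitem{Ram04} M.~Ramras, \emph{Minimum cutsets in hypercubes}, Discrete Math. \textbf{289} (2004), 193--198.

\bibitem{SvH19} Y.~Shenfeld and R.~van Handel, \emph{Mixed volumes and the Bochner method}, Proc. Amer. Math. Soc. \textbf{147} (2019), 5385--5402.

\bibitem{Tim99} V.~A. Timorin, \emph{An analogue of the Hodge--Riemann relations for simple convex polytopes}, Russian Math. Surveys \textbf{54} (1999), 381--426.

\bibitem{Zie95} G.~M. Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics, vol.~152, Springer, New York, 1995.

\end{thebibliography}

\end{document}
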